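\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\Suc}{\mathtt{S}}
\newcommand{\rec}{\mathtt{rec}}
\newcommand{\NAT}{\mathtt{NAT}}
\newcommand{\Tp}{\T^{\oplus}}
\newcommand{\Tr}{\T^{\R}}
\newcommand{\Tall}{\T^{\oplus,\R,\X}}
\newcommand{\num}[1]{\boldsymbol{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\hole}{[\cdot]}
\newcommand{\half}{\tfrac12}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\app}{\mathsf{app}}
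\newcommand{\out}{\mathsf{out}}
\newcommand{\avg}{\mathsf{avg}}
\newcommand{\geo}{\mathsf{geo}}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\Sample}{\mathtt{Sample}}
\newcommand{\Unif}{\mathtt{Unif}}

\title{Higher-Order Probabilistic Subrecursion by a Single Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuvart, Dal Lago and Herrou extended G\"odel's $\T$ with three
probabilistic choice operators and showed that the resulting distributions
can be approximated uniformly inside $\T$, so that Monte Carlo and Las Vegas
programs define no new functions. We give a short proof. A program is
translated, in continuation-passing style, into a term of $\T$ which computes
its distribution from below to any requested precision. One reducibility
argument shows the translation correct. The same argument yields almost-sure
termination and, when only binary choice is used, bounded running time and
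exact representation. We also prove a converse, which characterizes the
representable distributions.
\end{abstract}

\maketitle

\section*{Introduction}

Random choice raises two questions about a programming language: whether
programs still terminate, and whether they compute anything new. In the
untyped $\lambda$-calculus one obtains exactly the computable
distributions~\cite{DZ12}. A total language such as G\"odel's
$\T$~\cite{GLT89} is harder to compare with its probabilistic extensions. It
has no unbounded search, so it cannot just simulate a program until most of
the runs have halted.

Breuvart, Dal Lago and Herrou~\cite{BDH21} carried out this comparison for a
fair binary choice $\oplus$, a geometric sampler $\R$, and a probabilistic
fixpoint $\X$. Their central result is an \emph{approximation theorem}
\cite[Theorem~4.7 and Corollary~4.8]{BDH21}: the distribution computed by a
program can be approximated within $1/n$, uniformly in $n$ and in the input,
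by a program using only $\oplus$, and also by a function definable in $\T$.
Their proof, the only one we know of, has several stages. A reducibility
argument for a transfinite multistep reduction gives termination. An
intermediate calculus with two registers truncates the samples, and its
failure probability is bounded through Euler's product for the sine. One
monadic translation then removes the registers, and a second one removes
$\oplus$. Almost-sure termination of the full calculus receives a further
reducibility proof, based on a continuity theorem for application.

Can the approximations be computed directly? We show that they can, with one
translation and one induction on terms. The only probabilistic estimate in
the argument is $(1-2^{-n-1})^2\ge 1-2^{-n}$. Termination is a consequence of
the approximation and is not needed beforehand. No result of~\cite{BDH21} is
assumed.

The tools are well known. The translation is Plotkin's~\cite{Plo75}, written
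in Moggi's monadic notation~\cite{Mog91}. The closest earlier use of it is by
Avanzini, Barthe and Dal Lago~\cite{ABD21}, who translate probabilistic
programs into a deterministic calculus to compute expected costs and
pre-expectations. Their target has real numbers and a fixpoint operator, while
ours has to be $\T$. Defining reducibility through evaluation contexts is the
$\top\top$-lifting of Lindley and Stark~\cite{LS05}; Bizjak and
Birkedal~\cite{BB15} use such relations for probabilistic programs. Combining
a monadic translation with a logical relation is also a familiar way to obtain
moduli of continuity for $\T$~\cite{Esc13,Pow20,Xu20}. What we add is a choice
of answer type, and of a correctness relation for answers, under which these
tools prove the whole theorem at once. The paper contains the following
results.
\begin{itemize}
\item Every program has $\T$-definable lower approximations which miss at most
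$2^{-n}$ of the probability, and which are exact if only $\oplus$ is used.
This is Section~\ref{sec:translation}, where all the work is done.
\item The termination and approximation theorems of~\cite{BDH21} follow in
Section~\ref{sec:power}. There we also prove a converse, which answers the
question in \cite[Section~6]{BDH21} of characterizing the representable
distributions.
\item The results of~\cite{BDH21} on Monte Carlo and Las Vegas observations
are recovered in Section~\ref{sec:subrec}.
\end{itemize}

\section{Lower Approximations, Informally}

Suppose that a program draws $i$ with probability $2^{-i-1}$, and that the
rest of the computation then has output distribution $\mu_i$. The output of
the whole program is $\mu=\sum_i2^{-i-1}\mu_i$. To know $\mu$ up to a missing
mass of $2^{-n}$, it is enough to know $\mu_0,\dots,\mu_n$, each up to a
missing mass of $2^{-n-1}$: one half of the allowance pays for the discarded
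branches, and the other half for the errors in the remaining ones.

So sampling is a \emph{primitive recursive} operation on approximation
procedures, provided that procedures for the $\mu_i$ are at hand.
Continuation-passing style provides them, since it passes the rest of the
computation to the sampler as an argument. Later samples are cut off at larger
and larger thresholds, as in~\cite{BDH21}. But we never have to follow the
thresholds along a run, or know how many samples a run draws.

Approximating \emph{from below} has a second benefit. Lower bounds whose mass
tends to $1$ prove that the program terminates almost surely, and they
determine its distribution. We therefore need only inequalities, and only
about finitely many reduction steps.

\section{The Calculus}\label{sec:calculus}

We recall the calculus $\Tall$ of~\cite{BDH21}. Its types, terms and values
are
\begin{align*}
A,B&::=\NAT\mid A\to B\mid A\times B,\\
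M,N&::=x\mid\lambda x.M\mid M\,N\mid\pr{M,N}\mid\num0\mid\Suc\mid\pi_1\mid\pi_2
 \mid\rec\mid M\oplus N\mid\R\mid\X,\\
U,V,W&::=\lambda x.M\mid\pr{V,W}\mid\num0\mid\Suc\mid\Suc\,V\mid\pi_1\mid\pi_2
 \mid\rec\mid\X,
\end{align*}
where values are closed. Typing is that of the simply typed
$\lambda$-calculus with products, together with $\num0:\NAT$,
$\Suc:\NAT\to\NAT$, $\R:\NAT$,
\[
\rec:A\times(\NAT\to A\to A)\times\NAT\to A,\qquad \X:(A\to A)\times A\to A,
\]
and $M\oplus N:A$ for $M,N:A$. All terms are assumed typed. The values of type
$\NAT$ are the numerals $\num n$. The fragment without choice operators is
$\T$, and a superscript, as in $\Tp$, lists the operators allowed.

\subsection{Operational Semantics}

A \emph{distribution} on a countable set is a nonnegative function $\mu$ whose
total mass $\nm\mu$ is at most $1$. Distributions are ordered pointwise, and
$\{x\}$ is the Dirac distribution at $x$. Reduction is call-by-value and takes
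a closed term to a distribution of closed terms:
\begin{gather*}
(\lambda x.M)\,V\to\{M[V/x]\},\qquad \pi_i\pr{V_1,V_2}\to\{V_i\},\\
\rec\pr{U,V,\num0}\to\{U\},\qquad
\rec\pr{U,V,\Suc\,\num j}\to\{V\,\num j\,(\rec\pr{U,V,\num j})\},\\
M\oplus N\to\half\{M\}+\half\{N\},\qquad
\R\to\textstyle\sum_{i}2^{-i-1}\{\num i\},\qquad
\X\pr{V,W}\to\half\{W\}+\half\{V(\X\pr{V,W})\}.
\end{gather*}
Moreover, $M\to\sum_ip_i\{M_i\}$ implies $E[M]\to\sum_ip_i\{E[M_i]\}$ for each
closed \emph{evaluation context}
\[
E::=\hole\mid M\,E\mid E\,V\mid\pr{E,M}\mid\pr{V,E}.
\]
Each closed term is a value or has exactly one reduction step. Let $\ev M_t$
be the distribution of the values reached from $M$ within $t$ steps. Thus
$\ev V_t=\{V\}$, while if $M\to\sum_ip_i\{M_i\}$ then $\ev M_0=0$ and
\begin{equation}\label{eq:step}
\ev M_{t+1}=\textstyle\sum_ip_i\ev{M_i}_t .
\end{equation}
The sequence $\ev M_t$ is nondecreasing, and its supremum is the
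\emph{evaluation} $\ev M$. At type $\NAT$ we read these as distributions on
$\N$. The term $M$ is \emph{almost-surely terminating} if $\nm{\ev M}=1$, and
\emph{positively} so if its expected number of steps is finite.

A terminating run of $E[M]$ is a run from $M$ to some value $V$ followed by a
run of $E[V]$, so $\ev{E[M]}=\sum_V\ev M(V)\,\ev{E[V]}$. We use this only to
evaluate a few explicit programs in Sections~\ref{sec:power}
and~\ref{sec:subrec}.

\subsection{Definability in $\T$}

Terms of $\T$ also have their usual set-theoretic meaning, in which $\NAT$ is
$\N$ and $A\to B$ is the set of all functions. An element of this model is
\emph{$\T$-definable} if a closed term denotes it. Primitive recursive
functions are $\T$-definable. Reduction in $\T$ preserves denotations and
terminates, so a closed term of type $\NAT$ reduces to the numeral that it
denotes. (Termination is classical~\cite{GLT89}. It is also a case of
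Corollary~\ref{cor:term}, whose proof does not use it.) For numerical
functions, definability thus has its usual operational meaning.

A \emph{table} is a finitely supported function from $\N$ to the nonnegative
dyadic rationals. We identify the set $\F$ of tables with $\N$ by a standard
coding. Pointwise arithmetic, forming $\{k\}$, reading an entry, and bounding
the support or the denominators are then primitive recursive.

\section{Mapping the Full Calculus to $\T$}\label{sec:translation}

Fix $\varepsilon\in\{0,1\}$. The choice $\varepsilon=1$ serves for the full
calculus, and $\varepsilon=0$ gives the sharper result for $\Tp$.

\subsection{Answers}

An \emph{answer} is a function $r:\N\to\F$, that is, an element of the type
$O:=\NAT\to\NAT$. Its argument is the requested precision. We use three
operations, where $k\in\N$, $r,r':O$ and $f:\NAT\to O$:
\[
\out\,k\,n:=\{k\},\qquad
\avg\,r\,r'\,n:=\half r(n)+\half r'(n),\qquad
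\geo\,f\,n:=\sum_{i=0}^{n}2^{-i-1}f(i)(n+1).
\]
All three are $\T$-definable, the finite sum by one use of $\rec$.

\begin{defi}
For a closed term $P:\NAT$ and an answer $r$, write $P\models r$ if for every
$n$
\[
r(n)\le\ev P_t\ \text{ for some }t,\qquad\text{and}\qquad
\nm{r(n)}\ge1-\varepsilon2^{-n}.
\]
\end{defi}

\begin{lem}\label{lem:answers}\leavevmode
\begin{enumerate}
\item $\num k\models\out\,k$.
\item If $P\to\{Q\}$ and $Q\models r$, then $P\models r$.
\item If $P\to\half\{Q\}+\half\{Q'\}$, $Q\models r$ and $Q'\models r'$, then
$P\models\avg\,r\,r'$.
\item Let $\varepsilon=1$ and $Q_i\models f(i)$ for all $i$. Suppose that
$P_0\to\sum_i2^{-i-1}\{Q_i\}$, or that $P_i\to\half\{Q_i\}+\half\{P_{i+1}\}$
for all $i$. Then $P_0\models\geo\,f$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds by definition, and the next two by~\eqref{eq:step}. For
the last, fix $n$ and choose $t$ with $f(i)(n+1)\le\ev{Q_i}_t$ for all
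$i\le n$. Applying~\eqref{eq:step} once under the first hypothesis, or $n+1$
times under the second, gives
\[
\ev{P_0}_{t+n+1}\ \ge\ \sum_{i=0}^n2^{-i-1}\ev{Q_i}_t\ \ge\ \geo\,f\,n .
\]
Finally, $\nm{\geo\,f\,n}\ge(1-2^{-n-1})^2\ge1-2^{-n}$.
\end{proof}

\subsection{The Translation}

Each type $A$ yields a type $A^\circ$ of values and a type $A^*$ of
computations:
\[
\NAT^\circ:=\NAT,\quad (A\times B)^\circ:=A^\circ\times B^\circ,\quad
(A\to B)^\circ:=A^\circ\to B^*,\quad A^*:=(A^\circ\to O)\to O.
\]
We abbreviate
\[
\ret\,v:=\lambda\kappa.\kappa\,v,\qquad
c\bind f:=\lambda\kappa.c\,(\lambda v.f\,v\,\kappa),\qquad
\app(c,c'):=c'\bind\lambda v.(c\bind\lambda f.f\,v).
\]
A derivation of $x_1:A_1,\dots,x_l:A_l\vdash M:A$ is translated to a term
$x_1:A_1^\circ,\dots,x_l:A_l^\circ\vdash M^*:A^*$ of $\T$:
\begin{align*}
x^*&:=\ret\,x,& (M\,N)^*&:=\app(M^*,N^*),\\
(\lambda x.M)^*&:=\ret(\lambda x.M^*),&
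\pr{M,N}^*&:=M^*\bind\lambda v.(N^*\bind\lambda w.\ret\pr{v,w}),\\
\R^*&:=\geo,& (M\oplus N)^*&:=\lambda\kappa.\avg\,(M^*\kappa)\,(N^*\kappa).
\end{align*}
For each remaining constant $K$ we put $K^*:=\ret\,K^\circ$, where
$\num0^\circ:=\num0$, $\Suc^\circ x:=\ret(\Suc\,x)$,
$\pi_i^\circ x:=\ret(\pi_ix)$, and
\begin{align*}
\rec^\circ\pr{u,v,j}&:=\rho_j,&&\text{with }\rho_0:=\ret\,u,&
 \rho_{j+1}&:=\app(v\,j,\rho_j);\\
\X^\circ\pr{v,w}&:=\lambda\kappa.\geo(\lambda i.\xi_i\,\kappa),
 &&\text{with }\xi_0:=\ret\,w,& \xi_{i+1}&:=\xi_i\bind v.
\end{align*}
Both sequences are defined by $\rec$ at type $A^*$. The clause for $\X$ reads
it as a geometric number of iterations, as in
\cite[Proposition~2.16]{BDH21}. From now on translated terms stand for their
denotations, so their own evaluation order plays no role.

\subsection{Reducibility}

By induction on $A$, we relate values $V:A$ to elements $v$ of $A^\circ$,
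evaluation contexts $E$ from $A$ to $\NAT$ to functions $\kappa:A^\circ\to O$,
and closed terms $M:A$ to elements $c$ of $A^*$:
\begin{align*}
V\sim_{\NAT}k&\iff V=\num k;\\
\pr{V,W}\sim_{A\times B}\pr{v,w}&\iff V\sim_Av\text{ and }W\sim_Bw;\\
V\sim_{A\to B}f&\iff V\,W\approx_Bf\,w\text{ whenever }W\sim_Aw;\\
E\perp_A\kappa&\iff E[V]\models\kappa\,v\text{ whenever }V\sim_Av;\\
M\approx_Ac&\iff E[M]\models c\,\kappa\text{ whenever }E\perp_A\kappa.
\end{align*}

\begin{lem}\label{lem:rules}\leavevmode
\begin{enumerate}
\item[(a)] If $V\sim v$, then $V\approx\ret\,v$.
\item[(b)] If $M\to\{N\}$ and $N\approx c$, then $M\approx c$.
\item[(c)] Let $E'$ be an evaluation context such that $E'[V]\approx f\,v$
whenever $V\sim v$. If $M\approx c$, then $E'[M]\approx c\bind f$.
\item[(d)] If $M\approx c$ and $N\approx c'$, then $M\,N\approx\app(c,c')$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (a) is the definition of $\perp$. Claim (b) is
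Lemma~\ref{lem:answers}(2) applied to $E[M]\to\{E[N]\}$. For (c), let
$E\perp\kappa$. The hypothesis gives $E[E']\perp\lambda v.f\,v\,\kappa$, so
$E[E'[M]]\models c\,(\lambda v.f\,v\,\kappa)$, as required. For (d), whenever
$V\sim v$, claim (c) for the context $\hole\,V$ gives
$M\,V\approx c\bind\lambda f.f\,v$. Now apply (c) to the context $M\,\hole$.
\end{proof}

\begin{prop}\label{prop:fund}
Let $x_1:A_1,\dots,x_l:A_l\vdash M:A$, with $M$ in $\Tp$ if $\varepsilon=0$.
If $V_i\sim_{A_i}v_i$ for all $i$, then
$M[\vec V/\vec x]\approx_AM^*[\vec v/\vec x]$.
\end{prop}
\begin{proof}
By induction on the typing derivation. We leave the substitutions implicit,
and (a)--(d) refer to Lemma~\ref{lem:rules}.
\begin{itemize}
\item \emph{Variables and applications} are (a) and (d).
\item \emph{Pairs.} For $V\sim v$, (a) and (c) with the context
$\pr{V,\hole}$ give $\pr{V,N}\approx N^*\bind\lambda w.\ret\pr{v,w}$. Then use
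(c) with $\pr{\hole,N}$.
\item \emph{Abstractions.} For $W\sim w$, the induction hypothesis and (b)
give $(\lambda x.N)\,W\approx N^*[w/x]$. So $\lambda x.N\sim\lambda x.N^*$,
and (a) applies.
\item \emph{Binary choice.} Let $E\perp\kappa$. We have
$E[M\oplus N]\to\half\{E[M]\}+\half\{E[N]\}$, with $E[M]\models M^*\kappa$ and
$E[N]\models N^*\kappa$. Apply Lemma~\ref{lem:answers}(3).
\item \emph{The sampler.} Let $E\perp\kappa$. We have
$E[\R]\to\sum_i2^{-i-1}\{E[\num i]\}$, with $E[\num i]\models\kappa\,i$. Apply
Lemma~\ref{lem:answers}(4).
\end{itemize}
For the other constants it suffices, by (a), to show $K\sim K^\circ$.
\begin{itemize}
\item For $\num0$ this is the definition, for $\Suc$ it is (a), and for
$\pi_i$ it is (a) and (b).
\item For $\rec$, let $U\sim u$ and $V\sim v$. We show
$\rec\pr{U,V,\num j}\approx\rho_j$ by induction on $j$. The case $j=0$ is (a)
and (b). The successor case is (d) and (b), since $V\,\num j\approx v\,j$.
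\item For $\X$, let $V\sim v$ and $W\sim w$. Write $V^i\hole$ for the
evaluation context $V(\cdots(V\hole)\cdots)$ with $i$ copies of $V$. By (a),
(c) and induction on $i$, we have $V^i[W]\approx\xi_i$. Given $E\perp\kappa$,
put
\[
P_i:=E[V^i[\X\pr{V,W}]],\qquad Q_i:=E[V^i[W]].
\]
Then $Q_i\models\xi_i\,\kappa$ and $P_i\to\half\{Q_i\}+\half\{P_{i+1}\}$.
Lemma~\ref{lem:answers}(4) gives
$E[\X\pr{V,W}]\models\geo(\lambda i.\xi_i\,\kappa)$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thm:lower}
For every closed $M:\NAT\to\NAT$ in $\Tall$ there is a $\T$-definable function
$a:\N\times\N\to\F$ such that, for all $m$ and $n$,
\[
a(m,n)\le\ev{M\,\num m}_t\ \text{ for some }t,\qquad\text{and}\qquad
\nm{a(m,n)}\ge1-2^{-n}.
\]
If $M$ is in $\Tp$, then $\nm{a(m,n)}=1$, and hence
$a(m,n)=\ev{M\,\num m}$.
\end{thm}
\begin{proof}
Put $a(m,n):=\app(M^*,\ret\,m)\ \out\ n$. Take $\varepsilon=0$ if $M$ is in
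$\Tp$, and $\varepsilon=1$ otherwise. Proposition~\ref{prop:fund} and
Lemma~\ref{lem:rules}(a),(d) give $M\,\num m\approx\app(M^*,\ret\,m)$, and
Lemma~\ref{lem:answers}(1) says that $\hole\perp\out$. Hence
$M\,\num m\models\lambda n.a(m,n)$.
\end{proof}

\section{Termination and Expressive Power}\label{sec:power}

\subsection{Almost-Sure Termination}

The following contains \cite[Theorem~2.13 and Corollary~3.8]{BDH21}.

\begin{cor}\label{cor:term}
Every closed term $N$ of $\Tall$, of any type, is almost-surely terminating.
If $N$ is in $\Tp$, then its runs have bounded length, so it is positively
almost-surely terminating.
\end{cor}
\begin{proof}
Let $M:=\lambda x.(\lambda y.\num0)\,N$. The runs of $M\,\num0$ are those of
$N$ with one step added at each end, so
$\nm{\ev N_t}=\nm{\ev{M\,\num0}_{t+2}}$. By Theorem~\ref{thm:lower} this mass
tends to $1$, and it equals $1$ for some $t$ if $N$ is in $\Tp$.
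\end{proof}

\subsection{The Approximation Theorem}

It remains to turn a table back into a program.

\begin{lem}\label{lem:sample}
There is a closed term $\Sample:\NAT\to\NAT$ of $\Tp$ such that
$\ev{\Sample\ \num d}=d+(1-\nm d)\{0\}$ for every table $d$ with $\nm d\le1$.
\end{lem}
\begin{proof}
Let $\Unif:=\lambda l.\rec\pr{\num0,\ \lambda xy.\,y+y+(\num0\oplus\num1),\ l}$,
where $+$ is addition in $\T$. Since $y$ is bound to a value, induction on $l$
shows that $\ev{\Unif\ \num l}$ is uniform on $\{0,\dots,2^l-1\}$. Let
$2^{\ell(d)}$ be a common denominator of the entries of $d$. Let $g(d,j)$ be
the least $k$ with $j<2^{\ell(d)}(d(0)+\dots+d(k))$, and $0$ if there is none.
For each $k$, exactly $2^{\ell(d)}d(k)$ of the numbers $j<2^{\ell(d)}$ select
$k$ by the first clause. Both $\ell$ and $g$ are primitive recursive, so we
can take $\Sample:=\lambda d.\,g(d,\Unif\ \ell(d))$.
\end{proof}

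\begin{thm}[Approximation]\label{thm:approx}
Let $M:\NAT\to\NAT$ be a closed term of $\Tall$, and let
$\mu_m:=\ev{M\,\num m}$.
\begin{enumerate}
\item There is a closed term $M^\dagger:\NAT\to\NAT\to\NAT$ of $\Tp$ such
that, for all $m$ and all $n\ge1$,
\[
\sum_k\bigl|\mu_m(k)-\ev{M^\dagger\,\num m\,\num n}(k)\bigr|\le2^{1-n}\le\frac1n,
\]
and $\ev{M^\dagger\,\num m\,\num n}(k)\le\mu_m(k)$ for all $k\ne0$.
\item There are $\T$-definable functions $F$, with dyadic values, and $Q$ such
that, for all $m$ and all $n\ge1$,
\[
\sum_k\bigl|\mu_m(k)-F(m,n,k)\bigr|\le2^{-n}\le\frac1n,\qquad
F(m,n,k)=0\ \text{ for }k\ge Q(m,n).
\]
\item If $M$ is in $\Tp$, then moreover $F(m,n,k)=\mu_m(k)$ for all $m,n,k$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $a$ from Theorem~\ref{thm:lower}. Since $a(m,n)\le\mu_m$, the $\ell^1$
distance between the two is at most $1-\nm{a(m,n)}\le2^{-n}$. For (2) and (3),
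let $F(m,n,k):=a(m,n)(k)$ and let $Q(m,n)$ bound the support of $a(m,n)$. For
(1), let $M^\dagger:=\lambda mn.\Sample\ a(m,n)$. By Lemma~\ref{lem:sample},
$\ev{M^\dagger\,\num m\,\num n}$ is $a(m,n)$ with a mass of at most $2^{-n}$
added at $0$.
\end{proof}

The three parts are Theorem~4.7, Corollary~4.8 and Theorem~3.10
of~\cite{BDH21}, respectively.\footnote{The last clause of
\cite[Theorem~4.7]{BDH21} is printed with a non-strict inequality, and read
literally it fails wherever both probabilities vanish. Part (1) gives the
intended statement: the approximant can exceed $\mu_m$ only at $0$.} For a
closed term $P:\NAT$, apply the theorem to $\lambda x.P$.

\subsection{The Converse}

The next result is not needed elsewhere. It shows that every family which can
be approximated in this way is represented exactly, with a single use of $\R$.
The cutting into dyadic pieces is in the spirit of Knuth and
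Yao~\cite{KY76}.

\begin{thm}\label{thm:converse}
For a family $(\mu_m)_{m\in\N}$ of distributions of mass $1$ on $\N$, the
following are equivalent, where $M$ and $N$ are closed and do not depend on
$m$.
\begin{enumerate}
\item[(i)] $\mu_m=\ev{M\,\num m}$ for some $M$ in $\Tall$.
\item[(ii)] $\sum_k|\mu_m(k)-\ev{N\,\num m\,\num n}(k)|\le1/n$ for some $N$ in
$\Tp$ and all $n\ge1$.
\item[(iii)] There is a $\T$-definable $a:\N\times\N\to\F$ with
$a(m,n)\le\mu_m$ and $\nm{a(m,n)}\ge1-2^{-n}$ for all $m,n$.
\item[(iv)] $\mu_m=\ev{N\,\num m\,\R}$ for some $N$ in $\Tp$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:approx} gives (i)$\Rightarrow$(ii), and
(iv)$\Rightarrow$(i) is clear.

For (ii)$\Rightarrow$(iii), Theorem~\ref{thm:lower}, with the two arguments
coded as one, shows that $\nu_L:=\ev{N\,\num m\,\num L}$ is a table which is
$\T$-definable from $m$ and $L$. Compute $q$ such that $\nu_{2^{n+1}}$
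vanishes from $q$ on. Then $\sum_{k\ge q}\mu_m(k)\le2^{-n-1}$. With
$L:=2^{n+q+2}$, let $a(m,n)(k)$ be $\max(0,\nu_L(k)-1/L)$ for $k<q$, and $0$
otherwise. For $k<q$ this entry lies between $\mu_m(k)-2/L$ and $\mu_m(k)$. So
the missing mass is at most $2^{-n-1}+2q/L\le2^{-n}$.

For (iii)$\Rightarrow$(iv), we define by recursion tables $s_n$ of mass
$2^{-n-1}$ whose partial sums $e_n:=\sum_{i<n}s_i$ lie below $\mu_m$. Since
$\nm{e_n}=1-2^{-n}$, the table $\max(a(m,n+1),e_n)-e_n$ has mass at least
$2^{-n-1}$. Let $s_n$ be the first $2^{-n-1}$ of that mass, taken from the
points $0,1,2,\dots$ in order. Then $e_n+s_n\le\mu_m$, and $s_n$ is
$\T$-definable from $m$ and $n$. Comparing masses gives $\sum_ns_n=\mu_m$. For
$N:=\lambda mn.\Sample\,(2^{n+1}s_n)$ we therefore have
$\ev{N\,\num m\,\R}=\sum_n2^{-n-1}2^{n+1}s_n=\mu_m$.
\end{proof}

The last program uses $\oplus$ only in the fair bit $\num0\oplus\num1$, for
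which $\min(\R,1)$ serves equally well. In turn, $\X\pr{\Suc,\num0}$ has the
distribution of $\R$. So $\Tr$ and $\T^{\X}$ each represent all these
families.

\section{Subrecursion}\label{sec:subrec}

Let $M:\NAT\to\NAT$ be closed, $\mu_m:=\ev{M\,\num m}$, and $f:\N\to\N$. We
call $M$ a \emph{Monte Carlo} program for $f$ if
$\delta_m:=\mu_m(f(m))-\half$ is positive for all $m$. We call it a \emph{Las
Vegas} program for $f$ if $\mu_m$ is supported on $\{0,f(m)+1\}$ and
$\delta_m:=\mu_m(f(m)+1)$ is positive for all $m$. The function classes
of~\cite{BDH21} are defined by conditions on the \emph{advantage} $\delta_m$:
\begin{center}
\begin{tabular}{l|ccc}
 & constant bound & $\delta_m\ge1/h(m)$, $h$ $\T$-definable & no condition\\
\hline
Monte Carlo & $\mathbf{BPT}$ ($\delta_m\ge1/6$) & $\mathbf{BPT}_{\ge\T}$ &
 $\mathbf{PT}$\\
Las Vegas & $\mathbf{LVT}$ ($\delta_m\ge1/3$) & $\mathbf{LVT}_{\ge\T}$ &
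 $\mathbf{NT}$
\end{tabular}
\end{center}
A superscript $\oplus$ or $\R$ indicates the calculus.\footnote{For
$\mathbf{BPT}_{\ge\T}$ we use the threshold $\frac12+\frac1{h(m)}$, as the
proof of \cite[Theorem~5.2]{BDH21} does. The definition displayed there omits
the $\frac12$; read literally, it would admit every function into $\{0,1\}$.}
The arguments below follow those of \cite[Section~5]{BDH21}, shortened by the
use of lower approximations.

\subsection{Monte Carlo and Las Vegas Observations}

Let $a$ be given by Theorem~\ref{thm:lower}. Say that $k$ is \emph{certified}
by $a(m,n)$ if $a(m,n)(k)>\half$ in the Monte Carlo case, and if
$a(m,n)(k+1)>0$ in the Las Vegas case. Since $a(m,n)\le\mu_m$, only $f(m)$ can
be certified. And it is certified as soon as $1-\nm{a(m,n)}<\delta_m$.

\begin{thm}
Each of the six classes over $\Tp$, and each of $\mathbf{BPT}^{\R}$,
$\mathbf{BPT}^{\R}_{\ge\T}$, $\mathbf{LVT}^{\R}$ and
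$\mathbf{LVT}^{\R}_{\ge\T}$, is the class of $\T$-definable functions.
\end{thm}
\begin{proof}
Over $\Tp$, the table $a(m,0)$ has mass $1$ and so certifies $f(m)$. If
$\delta_m\ge1/h(m)$, then $a(m,h(m))$ certifies $f(m)$, because $2^{-n}<1/n$.
Finding the certified point of a table is primitive recursive, so $f$ is
$\T$-definable. Conversely, terms of $\T$ for $f$ and for $f+1$ are Monte
Carlo and Las Vegas programs for $f$ which never fail.
\end{proof}

\subsection{Observations with No Bound on the Advantage}

\begin{thm}
$\mathbf{NT}^{\R}$ is the class of total recursive functions. A function $f$
is in $\mathbf{PT}^{\R}$ if and only if $f(m)=g_{h(m)}(m)$ for some
$\T$-definable $g_1,g_2$ and some recursive $h:\N\to\{1,2\}$.
\end{thm}
\begin{proof}
A function in either class is recursive: try $n=0,1,\dots$ until $a(m,n)$
certifies a point. If $f$ is total recursive, Kleene's normal form
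theorem~\cite{Kle52} gives a primitive recursive $g$ such that $g(m,y)$ is
always $0$ or $f(m)+1$, and for each $m$ is nonzero for some $y$. Then
$\lambda m.g(m,\R)$ is a Las Vegas program for $f$.

If $f\in\mathbf{PT}^{\R}$, then $a(m,3)(f(m))>3/8$, and at most two entries of
$a(m,3)$ exceed $3/8$. Let $g_1(m)$ and $g_2(m)$ be the least and the greatest
such point. Comparing $f(m)$ with $g_1(m)$ gives a recursive $h$. Conversely,
a function of the stated form is recursive, so it has a Las Vegas program,
with advantage $\delta_m>0$ say. Run that program and return $k$ if it outputs
$k+1$. If it outputs $0$, return $g_1(m)$ when a fresh $\R$ is $0$, and
$g_2(m)$ otherwise. The result is $f(m)$ with probability at least
$\delta_m+(1-\delta_m)/2>\half$.
\end{proof}

\section{Conclusions}

Termination and approximability of probabilistic extensions of $\T$ are two
consequences of one fact: a program's distribution has $\T$-definable lower
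bounds whose missing mass is at most $2^{-n}$. By
Theorem~\ref{thm:converse}, this property also describes the expressive power
of the full calculus exactly.

The argument treats each choice operator separately, through one operation on
answers and one clause of Lemma~\ref{lem:answers}. It would be interesting to
know how far it adapts to weaker calculi. The translation raises the types at
which recursion is used, so it does not by itself preserve fragments of $\T$
with restricted recursors.

\begin{thebibliography}{GLT89}

\bibitem[ABD21]{ABD21}
M.~Avanzini, G.~Barthe and U.~Dal~Lago.
On continuation-passing transformations and expected cost analysis.
\emph{Proc. ACM Program. Lang.} 5(ICFP), 2021.

\bibitem[BB15]{BB15}
A.~Bizjak and L.~Birkedal.
Step-indexed logical relations for probability.
In \emph{FoSSaCS}, 2015. Long version: arXiv:1501.02623.

\bibitem[BDH21]{BDH21}
F.~Breuvart, U.~Dal~Lago and A.~Herrou.
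On higher-order probabilistic subrecursion.
\emph{Log. Methods Comput. Sci.} 17(4):25, 2021. arXiv:1701.04786.

\bibitem[DZ12]{DZ12}
U.~Dal~Lago and M.~Zorzi.
Probabilistic operational semantics for the lambda calculus.
\emph{RAIRO Theor. Inform. Appl.} 46(3), 2012. arXiv:1104.0195.

\bibitem[Esc13]{Esc13}
M.~Escard\'o.
Continuity of G\"odel's system T definable functionals via effectful forcing.
\emph{Electron. Notes Theor. Comput. Sci.} 298, 2013.

\bibitem[GLT89]{GLT89}
J.-Y.~Girard, Y.~Lafont and P.~Taylor.
\emph{Proofs and Types}. Cambridge University Press, 1989.

\bibitem[Kle52]{Kle52}
S.~C.~Kleene.
\emph{Introduction to Metamathematics}. North-Holland, 1952.

\bibitem[KY76]{KY76}
D.~E.~Knuth and A.~C.~Yao.
The complexity of nonuniform random number generation.
In \emph{Algorithms and Complexity: New Directions and Recent Results}.
Academic Press, 1976.

\bibitem[LS05]{LS05}
S.~Lindley and I.~Stark.
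Reducibility and $\top\top$-lifting for computation types.
In \emph{TLCA}, LNCS 3461, pages 262--277, 2005.

\bibitem[Mog91]{Mog91}
E.~Moggi.
Notions of computation and monads.
\emph{Inform. and Comput.} 93(1), 1991.

\bibitem[Plo75]{Plo75}
G.~D.~Plotkin.
Call-by-name, call-by-value and the $\lambda$-calculus.
\emph{Theoret. Comput. Sci.} 1(2), 1975.

\bibitem[Pow20]{Pow20}
T.~Powell.
A unifying framework for continuity and complexity in higher types.
\emph{Log. Methods Comput. Sci.} 16(3):17, 2020. arXiv:1906.10719.

\bibitem[Xu20]{Xu20}
C.~Xu.
A Gentzen-style monadic translation of G\"odel's System T.
In \emph{FSCD}, LIPIcs 167, 2020. Extended version: arXiv:2610.05187, 2026.

\end{thebibliography}

\end{document}
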